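\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A short proof of the minimax upper bound for double sparse iterative hard thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the main theorem of Zhang, Li, Liu and Yin on double sparse iterative hard thresholding. The theorem controls the false discoveries of every iterate and shows that the estimation error decreases geometrically to the minimax rate. We treat the optimization error and the noise as a single perturbation and measure it in one norm. A counting observation, applied once to entries and once to groups, then controls the false discoveries without any case analysis, and each iteration costs one scalar inequality. Under the original hypotheses we obtain all the original conclusions, with a smaller error constant and an explicit failure probability.
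\end{abstract}

\section{Introduction}

In many high-dimensional regression problems the covariates come in groups, few groups matter, and few covariates matter within those groups. Consider the linear model
\[
y=X\beta^*+\xi ,
\]
where $X\in\R^{n\times p}$ is a fixed design and $\xi$ is sub-Gaussian with parameter $\sigma^2>0$, that is, $\E e^{\langle u,\xi\rangle}\le e^{\sigma^2\|u\|_2^2/2}$ for all $u\in\R^n$. The $p$ coordinates are partitioned into groups $G_1,\dots,G_m$, each of size at most $d$.

\begin{definition}[Double sparsity]
Let $\mathcal S^{m,d}(s,s_0)$ be the family of index sets that meet at most $s$ groups and have at most $ss_0$ elements. A vector is $(s,s_0)$-sparse if its support lies in this family.
\end{definition}

\subsection{Related Work}

The sparse group Lasso \citep{simon2013} is the standard convex estimator for this model. \citet{cai2022} analyzed it and proved a minimax lower bound of order $\frac{\sigma^2}{n}(ss_0\log\frac{ed}{s_0}+s\log\frac{em}{s})$ for the squared error.

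A non-convex alternative is iterative hard thresholding (IHT; \citealp{blumensath2009}). For element-wise sparsity, \citet{ndaoud2020} ran IHT with geometrically decreasing thresholds and bounded the error at each step by a multiple of the current threshold. \citet[Chapter 6]{giraud2021} treats both the element-wise and the group-wise case. \citet{li2022} proposed a first double sparse version. \citet{zhang2024} introduced the double sparse IHT (DSIHT) iteration studied here, and their Theorem~1, which they designate as the main result of their analysis, shows that it attains the minimax rate. \citet{liu2025} later gave a variant in which the constants and the order of the isometry condition depend on the isometry constant and on the decay rate of the thresholds.

The proof in \citet{zhang2024} is an induction with three steps. Two of them are arguments by contradiction, for the false discoveries inside and outside the true groups. They rest on a two-case construction of a subset with large norm. The third step bounds the error. Each step estimates the optimization error and the noise anew. The noise is controlled by the tail inequality of \citet{hsu2012}, with trace and Frobenius norm estimates and under the convention that $\log\frac{ed}{s_0}+\frac1{s_0}\log\frac{em}{s}$ is large.

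\subsection{Main Results and Contributions}

We reprove Theorem~1 of \citet{zhang2024} in full and use none of the results of that paper. The simplifications are as follows.
\begin{itemize}
\item The thresholding operator is analyzed once, in a deterministic lemma that involves no design, noise or iteration. Both support statements follow from the same one-line counting fact, used at two levels. This replaces the two-case construction and the two arguments built on it.
\item The optimization error and the noise are each estimated once, in the same norm. The inductive step reduces to $\frac37+\frac47=1$.
\item The noise bound needs one Gaussian integral and a union bound. It uses no quadratic-form tail inequality, no normalization of the columns of $X$ and no largeness convention.
\end{itemize}
The error constant also drops from $\frac32(1+\sqrt2)\approx3.62$ to $3$.

Several ingredients are borrowed. The induction along the thresholds is due to \citet{ndaoud2020}. From \citet{zhang2024} we keep the principle that too many false discoveries would carry too much norm, the bound on the discarded part of the signal, and the count of supports. Measuring the whole perturbation by its largest restrictions is a familiar device when there is one level of sparsity; see \citet[Chapter 6]{giraud2021} and \citet[Lemma A.1]{chen2026}. The Gaussian integral is the first step of the proof in \citet{hsu2012}.

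\subsection{Organization}

Section~\ref{sec:analysis} defines the iteration and states two lemmas and the theorem. Section~\ref{sec:conclusion} concludes. Appendix~A contains the complete proof when $ss_0$ is an integer, as it is in the original proof. Appendix~B records the changes needed otherwise.

\subsection{Notations}

Throughout, $s\le m$ is a positive integer and $1\le s_0\le d$. We put
\[
k=ss_0,\qquad \Delta=\log\frac{ed}{s_0}+\frac1{s_0}\log\frac{em}{s}\ \ge 1,
\]
and call the members of $\mathcal S=\mathcal S^{m,d}(s,s_0)$ \emph{admissible}. Subsets of admissible sets are admissible. We write $[m]=\{1,\dots,m\}$, $\vee$ for maximum, $\wedge$ for minimum and $\mathrm I(\cdot)$ for the indicator. For an index set $S$, $z_S$ is the subvector of $z$ and $X_S$ the submatrix of columns of $X$ indexed by $S$. For $J\subseteq[m]$, let $S_J=\bigcup_{j\in J}G_j$. Finally, $S^*=\supp\beta^*$ and $G^*=\{j:\beta^*_{G_j}\ne0\}$. Except in Appendix~B, $k$ is an integer.

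\section{Analysis of minimax optimality}\label{sec:analysis}

\subsection{Double sparse iterative hard thresholding operator}

For $\lambda>0$, the operator $\T_{\lambda,s_0}=\T^{(2)}_{\lambda,s_0}\circ\T^{(1)}_\lambda$ thresholds first the entries and then the groups:
\[
\{\T^{(1)}_\lambda(h)\}_i=h_i\,\mathrm I(|h_i|\ge\lambda),\qquad
\{\T^{(2)}_{\lambda,s_0}(h)\}_{G_j}=h_{G_j}\,\mathrm I(\|h_{G_j}\|_2^2\ge s_0\lambda^2).
\]
Fix $\lambda_0>\lambda_\infty>0$ and $0<\kappa<1$, and let $\lambda_t=\kappa^t\lambda_0\vee\lambda_\infty$. The DSIHT iterates are $\beta^0=0$ and
\begin{equation}\label{eq:iter}
\beta^{t+1}=\T_{\lambda_{t+1},s_0}\Big(\beta^t+\frac1nX^\top(y-X\beta^t)\Big),\qquad t\ge0 .
\end{equation}
We write $S^t=\supp\beta^t$.

\subsection{Analysis of estimation error}

With $\Phi=\frac1nX^\top X-\mathbb I_p$ and $\Xi=\frac1nX^\top\xi$, the recursion \eqref{eq:iter} reads
\begin{equation}\label{eq:pert}
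\beta^{t+1}=\T_{\lambda_{t+1},s_0}(\beta^*+z^t),\qquad z^t=\Phi(\beta^*-\beta^t)+\Xi .
\end{equation}
We measure the perturbation $z^t$ in the norm
\[
N(z)=\max_{S\in\mathcal S}\|z_S\|_2 .
\]
The first lemma says that the operator withstands every perturbation that is small in this norm.

\begin{lemma}[Stability]\label{lem:stab}
Let $\beta^*$ be $(s,s_0)$-sparse, let $N(z)<\sqrt k\,\lambda$, and put $b=\T_{\lambda,s_0}(\beta^*+z)$. Then the sets
\[
A=S_{G^*}\cap\supp b\cap(S^*)^c\qquad\text{and}\qquad B=S_{G^*}^c\cap\supp b
\]
are admissible, and $\|b-\beta^*\|_2\le3\sqrt k\,\lambda$.
\end{lemma}

Both terms of $z^t$ are controlled through the following condition on the design.

\begin{assumption}[DSRIP condition]
The matrix $X$ satisfies DSRIP$(s',s_0',\delta)$, where $0<\delta<1$, if for all $U\in\mathcal S^{m,d}(s',s_0')$ the eigenvalues of $\frac1nX_U^\top X_U$ lie in $[1-\delta,1+\delta]$. Equivalently, the principal submatrix $\Phi_{UU}$ has spectral norm at most $\delta$.
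\end{assumption}

\begin{lemma}[Noise]\label{lem:noise}
If $X$ satisfies DSRIP$(3s,\frac53s_0,\delta)$ with $\delta\le\frac18$, then
\[
P\Big(N(\Xi)>\frac{16}7\,\sigma\sqrt{k\Delta/n}\Big)\le e^{-k\Delta/25}.
\]
\end{lemma}

\subsection{Upper bound for estimation error}

\begin{theorem}\label{thm:main}
Let $\beta^*$ be $(s,s_0)$-sparse and let $X$ satisfy DSRIP$(3s,\frac53s_0,\delta)$. Suppose that
\[
\delta<0.11\wedge\kappa^{10},\qquad \|\beta^*\|_2\le\sqrt{ss_0}\,\lambda_0,\qquad \lambda_\infty\ge4\sigma\sqrt{\Delta/n}.
\]
With probability at least $1-\exp\{-\frac1{25}(ss_0\log\frac{ed}{s_0}+s\log\frac{em}{s})\}$, the following hold for all $t\ge0$:
\begin{itemize}
\item[(i)] $S_{G^*}\cap S^t\cap(S^*)^c\in\mathcal S^{m,d}(s,s_0)$;
\item[(ii)] $S_{G^*}^c\cap S^t\in\mathcal S^{m,d}(s,s_0)$;
\item[(iii)] $\|\beta^t-\beta^*\|_2\le3\sqrt{ss_0}\,\lambda_t$.
\end{itemize}
\end{theorem}

Since $3<\frac32(1+\sqrt2)$, this contains Theorem~1 of \citet{zhang2024}. If $\lambda_\infty=4\sigma\sqrt{\Delta/n}$ and $\kappa^t\lambda_0\le\lambda_\infty$, part (iii) gives
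\[
\|\beta^t-\beta^*\|_2^2\le\frac{144\,\sigma^2}{n}\Big(ss_0\log\frac{ed}{s_0}+s\log\frac{em}{s}\Big),
\]
which is the order of the minimax lower bound.

\begin{remark}
As in the original proof, $\lambda_t$ denotes the threshold that produces $\beta^t$. The pseudocode in \citet{zhang2024} shifts this index by one, so its iterates $\beta^1,\beta^2,\dots$ are produced by $\lambda_0,\kappa\lambda_0,\dots$. Our proof covers that sequence too, because it uses only $\lambda_{t+1}\ge\kappa\lambda_t\vee\lambda_\infty$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The guarantee for DSIHT follows from a stability property of its thresholding operator and a single scalar inequality. The proof also shows the role of the order of the two thresholds. After the element-wise step, the part of the perturbation that survives in any $s$ groups has admissible support. The norm $N$ therefore bounds it, and this is what the group-wise step needs. We have not revisited the lower bound or the adaptive and oracle results of \citet{zhang2024}.

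\appendix
\section*{Appendix A: Proofs of main results}

\subsection*{Proof of Lemma \ref{lem:stab}}

Put $r=\sqrt k\,\lambda$ and $h=\beta^*+z$. We use the following obvious fact twice.
\begin{quote}
$(*)$ If every $q$ members of a family of numbers sum to less than $q\tau$, then fewer than $q$ members are at least $\tau$.
\end{quote}

\noindent\textbf{Supports.} For $J\subseteq[m]$, let $L_J=\{i\in S_J:|z_i|\ge\lambda\}$. If $|J|\le s$, any $k$ indices in $S_J$ form an admissible set. So $(*)$, applied to $(z_i^2)_{i\in S_J}$ with $q=k$ and $\tau=\lambda^2$, gives $|L_J|<k$. Thus
\begin{equation}\label{eq:L}
L_J\text{ is admissible whenever }|J|\le s .
\end{equation}
Consequently any $s$ of the numbers $a_j=\|z_{L_{\{j\}}}\|_2^2$, $j\in[m]$, sum to at most $N(z)^2<s\cdot s_0\lambda^2$. By $(*)$ again, $K=\{j:a_j\ge s_0\lambda^2\}$ has fewer than $s$ elements. Since $h=z$ outside $S^*$, the definition of the operator gives $A\subseteq L_{G^*}$ and $B\subseteq L_K$. Both sets are admissible by \eqref{eq:L}.

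\medskip
\noindent\textbf{Error.} The vector $b-\beta^*$ vanishes outside $S^*\cup A\cup B$. It equals $z$ on $A\cup B$ and $z-(h-b)$ on $S^*$. Within $S^*$, the first threshold discards at most $k$ entries, each of square less than $\lambda^2$. The second discards what remains of at most $s$ groups, each of squared norm less than $s_0\lambda^2$. Hence $\|(h-b)_{S^*}\|_2^2\le2r^2$. As $S^*$, $A$ and $B$ are admissible,
\[
\|b-\beta^*\|_2^2\le\big(\|z_{S^*}\|_2+\sqrt2\,r\big)^2+\|z_A\|_2^2+\|z_B\|_2^2\le(5+2\sqrt2)\,r^2\le9r^2 .\tag*{$\square$}
\]

\subsection*{Proof of Lemma \ref{lem:noise}}

Let $Z=\sqrt n\,\Xi/\sigma$. Fix $S\in\mathcal S$, and let $g$ be a standard Gaussian vector in $\R^{|S|}$, independent of $\xi$. Integrating first over $g$ for the first equality, and first over $\xi$ for the first inequality, we get
\begin{equation}\label{eq:mgf}
\E e^{\|Z_S\|_2^2/3}=\E e^{\sqrt{2/3}\,\langle g,Z_S\rangle}\le\E e^{\|X_Sg\|_2^2/(3n)}\le\E e^{3\|g\|_2^2/8}=2^{|S|}.
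\end{equation}
The second inequality uses $1+\delta\le\frac98$. Every admissible set consists of at most $k$ elements of a union of $s$ groups, so
\[
|\mathcal S|\le\binom ms\sum_{i\le k}\binom{sd}{i}\le\Big(\frac{em}s\Big)^s\Big(\frac{esd}{k}\Big)^k=e^{k\Delta}.
\]
By Markov's inequality and a union bound,
\[
P\Big(N(Z)>\frac{16}7\sqrt{k\Delta}\Big)\le e^{k\Delta}\,2^k\,e^{-\frac{256}{147}k\Delta}\le e^{-k\Delta/25},
\]
because $\Delta\ge1$ and $\frac{256}{147}-1-\log2>0.048$. \hfill$\square$

\subsection*{Proof of Theorem \ref{thm:main}}

The hypothesis on $\delta$ gives $\delta<\frac18$ and $\delta/\kappa<\delta^{9/10}<0.11^{9/10}<\frac17$. By Lemma~\ref{lem:noise}, the event $N(\Xi)\le\frac47\sqrt k\,\lambda_\infty$ has the required probability. We argue on this event by induction. Statements (i)--(iii) hold for $t=0$ because $\beta^0=0$.

Suppose that they hold for $t$. By (i) and (ii), the support of $v=\beta^*-\beta^t$ meets at most $2s$ groups and has at most $3k$ elements. For $S\in\mathcal S$, the set $U=S\cup\supp v$ therefore meets at most $3s$ groups and has at most $4k$ elements. DSRIP gives $\|(\Phi v)_S\|_2\le\|\Phi_{UU}v_U\|_2\le\delta\|v\|_2$. By (iii) and $\lambda_{t+1}\ge\kappa\lambda_t\vee\lambda_\infty$,
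\[
N(z^t)\le\delta\|v\|_2+N(\Xi)\le3\delta\sqrt k\,\lambda_t+\frac47\sqrt k\,\lambda_\infty<\Big(\frac37+\frac47\Big)\sqrt k\,\lambda_{t+1}=\sqrt k\,\lambda_{t+1}.
\]
Lemma~\ref{lem:stab}, applied to \eqref{eq:pert}, now yields (i)--(iii) for $t+1$. \hfill$\square$

\section*{Appendix B: Non-integer values of $ss_0$}

The results also hold when $k=ss_0$ is not an integer. Let $\mathcal S^+$ be the family of sets that meet at most $s$ groups and have at most $\lceil k\rceil$ elements. Put $q_S=|S|\vee k$, and use the norm
\[
N(z)=\max_{S\in\mathcal S^+}\sqrt{k/q_S}\,\|z_S\|_2 .
\]
It still bounds $\|z_S\|_2$ for every admissible $S$. Appendix~A changes in three places.

In Lemma~\ref{lem:stab}, the first application of $(*)$ takes $q=\lceil k\rceil$, and again gives $|L_J|\le\lceil k\rceil-1<k$.

In Theorem~\ref{thm:main}, $S$ ranges over $\mathcal S^+$. Then $|U|\le3k+\lceil k\rceil\le5k$, which DSRIP$(3s,\frac53s_0,\delta)$ allows.

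In Lemma~\ref{lem:noise}, the bound \eqref{eq:mgf} holds for $S\in\mathcal S^+$, so the failure probability is at most
\[
\sum_{S\in\mathcal S^+}2^{|S|}e^{-\frac{256}{147}q_S\Delta}\le e^{-k\Delta/25}\sum_{S\in\mathcal S^+}e^{-q_S\Delta}.
\]
The last sum is at most $1$. Indeed, with $x=s_0/d\le1$ we have $e^{-q_S\Delta}\le x^{|S|}e^{-k}(em/s)^{-s}$, while
\[
\sum_{S\in\mathcal S^+}x^{|S|}\le\binom ms(1+x)^{sd}\le\Big(\frac{em}{s}\Big)^se^k .
\]

\end{document}
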